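\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\Id{\mathrm{Id}}
\newcommand\diagz{\mathrm{diag}_0}
\newcommand\FF{\mathrm{FF}}
\newcommand\FBR{\mathrm{FBR}}
\newcommand\tL{\tilde\Lambda}
\newcommand\cO{\mathcal{O}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\bu{\mathbf{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The high energy resolvent by rescaling]{The High Energy Resolvent on Non-Trapping Asymptotically Hyperbolic Manifolds: A Short Construction by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
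We give a short proof of the theorem of Chen and Hassell describing the high energy resolvent kernel on a non-trapping asymptotically hyperbolic manifold. The metric need not be even, and conjugate points are allowed. We continue Hadamard's parametrix along geodesics, using one equation in each variable of the kernel. Regularity at the front face follows by rescaling. The error there is removed by adding the two model equations, which gives an operator with an explicit Newtonian potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact manifold with boundary, of dimension $n+1\ge2$. A metric $g$ on its interior $X^\circ$ is \emph{asymptotically hyperbolic} if, in a suitable collar of the boundary,
\begin{equation}\label{metric}
g=\frac{dx^2+g_0(x,y,dy)}{x^2},
\end{equation}
where $x$ defines $\partial X$ and $g_0$ is a smooth family of metrics on $\partial X$. We assume that $g$ is \emph{non-trapping}, meaning that $x\to0$ at both ends of every geodesic.

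Let $\Delta$ be the positive Laplacian. Mazzeo and Melrose \cite{MM} continued the resolvent $R(s)=(\Delta-s(n-s))^{-1}$ from $\operatorname{Re}s>n/2$ across the line $\operatorname{Re}s=n/2$. Near this line,
\begin{equation}\label{MMfact}
s\mapsto x^{-s}R(s)f\in C^\infty(X)\ \text{ is meromorphic for each } f\in C_c^\infty(X^\circ).
\end{equation}
For fixed $s$, they described the kernel on the space $X^2_0$ obtained from $X^2$ by blowing up the boundary of the diagonal. To study high energies, put
\[
\zeta=\frac n2-\frac ih,\qquad P=h^2\Delta-\frac{h^2n^2}{4}-1,\qquad 0<h\le h_0.
\]
The outgoing inverse of $P$ is $h^{-2}R(\zeta)$. On hyperbolic three-space its kernel is $h^{-2}e^{ir/h}/(4\pi\sinh r)$; here and below $r$ is the distance between $z$ and $z'$. In general $r$ is not smooth, and the graph of $dr$ has to be replaced by the forward bicharacteristic relation
\[
\FBR=\{(\nu,-\nu') : \nu,\nu'\in S^*X^\circ,\ \nu \text{ lies on the forward geodesic from } \nu'\}.
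\]

Melrose, S\'a Barreto and Vasy \cite{MSV} constructed a high energy parametrix for small perturbations of hyperbolic space. General non-trapping metrics were treated by Chen and Hassell \cite{CH} and, independently, by Wang \cite{Wang}. S\'a Barreto and Wang \cite{SW} allowed variable curvature at infinity. For even metrics, Vasy's method \cite{Vasy} gives high energy estimates without constructing the kernel. Our purpose is to reprove the following result, whose precise form is Theorem~\ref{main}.

\begin{theorem}[Chen and Hassell]
For small $h$, the outgoing inverse of $P$ is a semiclassical $0$-pseudodifferential operator plus a semiclassical Lagrangian distribution associated to the conormal bundle of the diagonal and to $\FBR$. This description holds up to the boundary.
\end{theorem}

Three observations shorten the proof.

First, a neighbourhood of the front face of $X^2_0$ can be viewed as a smooth family of pairs of points in rescaled metrics. Regularity at that face is then smooth dependence of ordinary differential equations on a parameter. This replaces the computations in seven coordinate regions in \cite{CH}, as well as the analysis of the flow over the front face.

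Second, Hadamard's parametrix is explicit and symmetric. It supplies the pseudodifferential and the intersecting Lagrangian terms together, and it solves the equation in both variables. We therefore need neither the symbol calculus of Melrose and Uhlmann \cite{MU} nor a microlocal symmetry argument.

Third, the sum of the left and right model operators at the front face is inverted by a convolution kernel with the modulus of the Newtonian potential. Polynomial bounds in $1/h$ can be read off from the formula. This replaces the mapping properties of the hyperbolic resolvent on the front face and the hypergeometric estimates behind them. We have not seen the sum used for this purpose before.

The other ideas are borrowed. The shift of the Lagrangian and the use of both transport equations come from \cite{MSV,CH,Wang}. The splitting of the kernel into a part on $X^2_0$ and a part on $X^2$ is that of \cite{CH}. Rescaling at a boundary point is a standard device; see \cite{GL} and, for short geodesics, \cite{GGSU}. The potential in Appendix~\ref{app:model} is of the type introduced by Weinstein \cite{Weinstein}; see also \cite{KK}. The concluding Taylor and Neumann series follow \cite{MM,CH}.

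\begin{remark}
We quote no result about the flowout, the normal operator or the high energy resolvent. The microlocal input consists of Hadamard's expansion and the textbook facts stated in Appendix~\ref{app:lag}. Property \eqref{MMfact} is used only at the end, to identify the inverse that we construct.
\end{remark}

Section~\ref{sec:zero} introduces the rescaling and the conjugated operator. Section~\ref{sec:geo} treats the geodesic flow, and Section~\ref{sec:par} contains the construction. The appendices describe the classes of kernels and invert the model operator.

\section{The $0$-geometry and the conjugated operator}\label{sec:zero}

\subsection{Conventions}
Kernels are taken with respect to the Riemannian measure, and $\delta$ is the kernel of the identity. Multiplication by $|dg\,dg'|^{1/2}$ gives the half-densities of \cite{CH}. Subscripts $L$ and $R$ mean that an operator acts in $z$ or in $z'$.

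For a manifold with corners $M$, we write $\cO(M)=h^\infty C^\infty(M\times[0,h_0])$ and call its elements \emph{negligible}. A smooth family is \emph{tempered} if each of its derivatives, including those in $h$, is locally bounded by a power of $1/h$. A tempered family times a negligible one is negligible. \emph{Flat} means vanishing to infinite order.

\subsection{The $0$-blowup}
Near the boundary of the diagonal, write $y=\exp_{y'}Y$ for the metric $g_0|_{x=0}$. A local orthonormal frame identifies $Y$ with a vector in $\RR^n$. The space $X^2_0$ is obtained by passing to polar coordinates in $Z=(x,x',Y)$. Its front face $\FF$ is defined by $\rho=|Z|$, which we extend as a positive function away from $\FF$. The left and right faces are defined by $\rho_L=x/\rho$ and $\rho_R=x'/\rho$. The lifted diagonal is denoted $\diagz$.

If $V$ is a smooth vector field on $X^2$, then by homogeneity
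\begin{equation}\label{loss}
V:\rho^aC^\infty(X^2_0)\longrightarrow\rho^{a-1}C^\infty(X^2_0).
\end{equation}
In particular, a smooth function on $X^2_0$ that is flat at $\FF$ is smooth on $X^2$.

\subsection{Rescaling}\label{sec:rescale}
For $y_0\in\partial X$ let $\iota_{\epsilon,y_0}(x,Y)=(\epsilon x,\exp_{y_0}(\epsilon Y))$. Then
\[
g_{\epsilon,y_0}:=\iota_{\epsilon,y_0}^*g=\frac{dx^2+k_{ij}(\epsilon x,\epsilon Y,y_0)\,dY^idY^j}{x^2},\qquad k_{ij}(0,0,y_0)=\delta_{ij}.
\]
On bounded subsets of the closed half-space, the numerator is smooth in $(\epsilon,y_0)$ down to $\epsilon=0$, where the metric is hyperbolic.

A pair $(z,z')$ near $\FF$ is the image under $\iota_{\rho,y'}$ of
\begin{equation}\label{hats}
\hat z=(\rho_L,Y/\rho),\qquad \hat z'=(\rho_R,0).
\end{equation}
These points of the closed half-space are smooth functions on $X^2_0$. They are distinct except on $\diagz$, where both equal the interior point $(2^{-1/2},0)$. Substituting $\epsilon=\rho$ and $y_0=y'$ gives the following.

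\smallskip
\noindent\textbf{Rescaling principle.} \emph{A function $f(z,z')$ is smooth on $X^2_0$ near a point of $\FF$ if $f(\iota_{\epsilon,y_0}\hat z,\iota_{\epsilon,y_0}\hat z')$ extends smoothly in $(\epsilon,y_0,\hat z,\hat z')$ near the corresponding point with $\epsilon=0$.}
\smallskip

For example, express $v=\exp_{z'}^{-1}z$ in a $g$-orthonormal frame of the form $x$ times a smooth frame on $X$. Then $v$ is smooth near $\diagz$, and on each fibre of $\FF$ it gives hyperbolic normal coordinates. We may thus fix $r_0>0$, less than the injectivity radius, such that $(v,z')$ are coordinates on the neighbourhood $\{r=|v|<r_0\}$ of $\diagz$ in $X_0^2$. The metric in the coordinates $v$ is smooth up to $x'=0$.

\subsection{The conjugated operator}
Put $Q=x^{-1-\zeta}Px^\zeta$ and $\kappa=1-2i/h$. In the collar,
\[
\Delta=-(x\partial_x)^2+nx\partial_x-x^2\beta\partial_x+x^2\Delta_{g_0},\qquad \beta=\tfrac12\partial_x\log\det g_0.
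\]
Conjugation replaces $x\partial_x$ by $x\partial_x+\zeta$, so
\begin{equation}\label{Q}
Q=-h^2\big(x\partial_x^2+\kappa\partial_x-x\Delta_{g_0}+\beta(x\partial_x+\zeta)\big).
\end{equation}
Thus $Q$ is a semiclassical differential operator with coefficients smooth on $X$. Its principal symbol $q$ satisfies
\begin{equation}\label{q}
q(\nu+dx/x)=x^{-1}(|\nu|_g^2-1),\qquad q(\xi\,dx+\eta\,dy)=x\xi^2-2\xi+x|\eta|_{g_0}^2.
\end{equation}
The operators $Q_L$ and $Q_R$ commute. Every second order term of $Q$ carries a factor $x$, so \eqref{loss} gives
\begin{equation}\label{Qmap}
Q_L,\,Q_R:\rho^aC^\infty(X^2_0)\longrightarrow\rho^{a-1}C^\infty(X^2_0).
\end{equation}

\subsection{Outline of proof}
Off the diagonal, $(xx')^{-\zeta}$ times the resolvent kernel should be annihilated by both $Q_L$ and $Q_R$. Hadamard's parametrix gives such a joint solution near the diagonal, modulo $O(h^\infty)$. The two transport equations carry it to the boundary of $X^2$, and rescaling carries it to $\FF$. We remove the Taylor series of the error at $\FF$, again using both equations, and then at $x=0$. A Neumann series finishes the construction.

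\section{Geometry of geodesic segments}\label{sec:geo}

\subsection{Geodesics near the boundary}
Write a unit covector in the collar as $\ell\,dx/x+\eta\,dy$, so that $\ell^2+x^2|\eta|^2=1$. Along a unit speed geodesic, Hamilton's equations give
\begin{equation}\label{flow}
\begin{gathered}
\dot x=x\ell,\qquad |\dot y|=x\sqrt{1-\ell^2},\\
\dot\ell=-(1+O(x))(1-\ell^2),\qquad \big|\tfrac{d}{dt}|\eta|^2\big|\le C|\dot x|\,|\eta|^2.
\end{gathered}
\end{equation}
Fix $m_0$ such that $\{x\le m_0\}$ lies in the collar and $\dot\ell\le-\frac12(1-\ell^2)$ there.

Let $\Sigma=\{q=0\}\subset T^*X$. By \eqref{q}, the \emph{shift} $\nu\mapsto\nu+dx/x$ maps $S^*X^\circ$ onto the interior of $\Sigma$, and it takes geodesics to trajectories of $H_q$. Moreover $\Sigma$ is a manifold with boundary $\{x=\xi=0\}$, on which $H_qx=-2$.

\begin{lemma}\label{exit}
Every trajectory of $H_q$ in $\Sigma$ reaches $\partial\Sigma$ in finite forward time.
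\end{lemma}

\begin{proof}
Since $g$ is non-trapping, at some time $x<m_0$ and $\ell<0$. From then on $x$ and $\ell$ decrease, and $|\eta|$ stays bounded by \eqref{flow}. So does $\xi=(1+\ell)/x=x|\eta|^2/(1-\ell)$. The trajectory therefore remains in a compact subset of $T^*X$, while $H_qx=2\ell$ is bounded above by a negative constant.
\end{proof}

By transversality, the exit time and the exit point $e:\Sigma\to\partial\Sigma$ are smooth, and together they are coordinates on $\Sigma$.

\subsection{The shifted Lagrangian}
A \emph{segment} is a piece $\gamma|_{[t',t]}$ of an oriented unit speed geodesic, with $-\infty\le t'<t\le\infty$. Its endpoints are $z=\gamma(t)$ and $z'=\gamma(t')$ in $X$. Its \emph{height} is the maximum of $x$ on it. Shifting the outward unit covectors at its two ends gives a point $(\alpha,\alpha')\in\Sigma^2$; at an infinite end we take the exit point. This point determines the segment. Let $\tL\subset T^*X^2$ be the set of all segments. Over the interior, $\tL$ is the shift of $\FBR$ with the pairs of length zero removed.

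\begin{proposition}\label{lag}
The set $\tL$ is an embedded Lagrangian submanifold with corners, on which $x$ and $x'$ are boundary defining functions. For each $c>0$, the segments whose height and length are both at least $c$ form a compact set.
\end{proposition}

\begin{proof}
Reversing geodesics defines a smooth map $J$ of $\partial\Sigma$: flow back into the interior, reverse the direction, and apply $e$. The equation $e(\alpha')=Je(\alpha)$ cuts out a submanifold of $\Sigma^2$ on which $e(\alpha)$ and the two exit times are coordinates. The set $\tL$ is its open subset $\{t>t'\}$.

The segments of length less than $r_0$ form the graph of $d(r+\log xx')$, which is Lagrangian. Locally, the rest of $\tL$ is the image of this graph under the symplectic maps
\begin{equation}\label{extend}
\exp(sH_q)\times\exp(s'H_q),\qquad s,s'\ge0,
\end{equation}
which prolong a segment at its two ends.

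A segment of height at least $c$ is obtained by applying \eqref{extend} to the shift of $(\nu,-\nu)$, with $\nu$ a unit covector over the compact set $\{x\ge c\}$. The parameters $s,s'$ are bounded by the exit times, and the length is a continuous function of $(\nu,s,s')$ with values in $[0,\infty]$. This proves compactness.
\end{proof}

\subsection{Structure near the front face}
For small $\epsilon_0$ let
\[
\cN=\{\rho<\epsilon_0\}\cup\{r<r_0\}\subset X^2_0,\qquad \cN'=\cN\setminus(\FF\cup\diagz).
\]
We regard $\cN'$ as an open subset of $X^2$.

\begin{proposition}\label{short}
The function $\Psi=r+\log(\rho_L\rho_R)$ is smooth on $\cN\setminus\diagz$, and the graph $\Gamma$ of $d(r+\log xx')$ over $\cN'$ is an open subset of $\tL$. A segment in $\Gamma$ with $\rho<\epsilon_0$ has height comparable to $\rho$. Every segment of sufficiently small height belongs to $\Gamma$.
\end{proposition}

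\begin{proof}
We begin with three remarks on segments of finite length.

(a) A segment of small height $m$ has diameter $O(m)$ in the coordinates $(x,y)$, so $\rho\le Cm$. Indeed, \eqref{flow} gives
\[
\int|\dot y|\,dt\le2m\int_{-1}^1\frac{d\ell}{\sqrt{1-\ell^2}}=2\pi m.
\]

(b) If $\rho$ is small, a minimizing segment has height at most $C\rho$. The path that rises vertically to height $\rho$, crosses, and descends has length at most $\log(\rho^2/xx')+C$. A path reaching height $m\in[\rho,m_0]$ has length at least $\log(m^2/xx')$.

(c) Two segments of small height with the same endpoints coincide. By (a), both lie in the image of the unit half-ball under some $\iota_{\epsilon,y_0}$ with $\epsilon$ small. Multiply $k_{ij}-\delta_{ij}$ by a fixed compactly supported cutoff equal to $1$ on this half-ball. The result is a complete metric on the half-space with curvature $-1+O(\epsilon)$, and the Cartan--Hadamard theorem applies.

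It follows that every finite segment of small enough height is the unique minimizer between its endpoints.

Now fix a point of $\FF\setminus\diagz$, and let $\hat z\ne\hat z'$ be as in \eqref{hats}. In the hyperbolic half-space,
\[
xx'e^r=\tfrac14\big(|z-z'|+|z-\bar z'|\big)^2,
\]
where $\bar z'$ is the reflection of $z'$ in the boundary. Hence, for $\epsilon=0$, the shifted Lagrangian is a smooth graph near $(\hat z,\hat z')$, up to the boundary. This piece is obtained by \eqref{extend} from interior segments of length less than $r_0$, using only a bounded part of the half-space. It therefore varies smoothly with $(\epsilon,y_0)$. By the inverse function theorem, it remains a graph over a fixed neighbourhood of $(\hat z,\hat z')$ for small $\epsilon$.

The corresponding finite segments in $X$ have height $O(\epsilon)$, so they minimize. By the first variation formula, the graph is that of $d(r+\log xx')$ for the metric $g_{\epsilon,y_0}$. The function $r+\log xx'$ is smooth in all variables and parameters at interior points, and its differential is smooth up to the boundary. So the function is smooth up to the boundary too.

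The rescaling principle and the compactness of $\FF\setminus\{r<r_0\}$ now give the smoothness of $\Psi$ and the inclusion $\Gamma\subset\tL$. The set $\Gamma$ is open in $\tL$ because the two have the same dimension and the same boundary defining functions. The assertions about heights follow from (a)--(c) for finite segments. An infinite segment is a limit of finite ones with height bounded below, so they hold for all segments.
\end{proof}

Fix $\chi\in C_c^\infty(\cN)$ equal to $1$ near $\FF\cup\diagz$. We also write $\chi$ for its pullback to $\Gamma$, extended by zero to $\tL$. This extension is smooth. Indeed, a sequence in $\Gamma\cap\{\chi\neq0\}$ that converges in $\tL$ has height and length bounded below, so it stays over a compact subset of $\cN'$. By Propositions~\ref{lag} and~\ref{short}, $1-\chi$ has compact support in
\[
\tL_+^*=\{\text{segments with height}>c\text{ and length}>c\}
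\]
for some $c>0$. Finally, let $\Lambda_+^{nd}$ be the graph of $dr$ over $\cN\setminus\diagz$, together with its limit points over $\diagz$. These are the two pieces into which \cite{CH} divides the flowout.

\section{Parametrix and resolvent}\label{sec:par}

\subsection{Hadamard construction}
We work in $\{r<r_0\}$ and follow the classical scheme of \cite[\S17.4]{Hormander}. Put $p=|\theta|^2-1$ and
\[
F_k(v)=\frac{k!\,h^{2k}}{(2\pi h)^{n+1}}\int e^{iv\cdot\theta/h}(p-i0)^{-k-1}\,d\theta.
\]
These distributions are radial. If $\Delta_v$ is the positive Euclidean Laplacian, then $(h^2\Delta_v-1)F_0=\delta$, and for $k\ge1$,
\[
(h^2\Delta_v-1)F_k=kh^2F_{k-1},\qquad \partial_vF_k=-\tfrac12vF_{k-1}.
\]
Let $\Theta$ be the volume density in the coordinates $v$. For radial $F$, Gauss's lemma gives
\[
\Delta(uF)=u\Delta_vF+F\Delta u-(2\partial_ru+u\,\partial_r\log\Theta)\,\partial_rF.
\]
Define $u_0=\Theta^{-1/2}$ and
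\[
u_k(v,z')=-u_0(v,z')\int_0^1s^{k-1}\big[u_0^{-1}(\Delta_L-\tfrac{n^2}{4})u_{k-1}\big](sv,z')\,ds.
\]
These functions are smooth up to $\FF$, and the preceding identities give
\begin{equation}\label{telescope}
P_L\sum_{k\le K}u_kF_k=\delta+h^2F_K(\Delta_L-\tfrac{n^2}{4})u_K.
\end{equation}

Each $u_k$ is symmetric in $z$ and $z'$. Indeed, up to nonzero constants, the $u_k$ are the coefficients in Hadamard's expansion, at $t=r$, of the forward fundamental solution of $\partial_t^2+\Delta-n^2/4$ \cite[\S17.4]{Hormander}. That kernel is symmetric because $\Delta$ is real and self-adjoint. (See also \cite{Moretti}.) Thus the transpose of \eqref{telescope} holds for the same sum.

To sum the series, take $\varphi(|\theta|)$ supported in $\frac12<|\theta|<2$ and equal to $1$ near $|\theta|=1$. Take $\psi\in C_c^\infty(\RR)$ equal to $1$ on $[0,2r_0]$. On the support of $\varphi$ we use
\[
k!\,h^{2k}(p-i0)^{-k-1}=\frac ih\int_0^\infty(iht)^ke^{-itp/h}\,dt.
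\]
Inserting $\psi(t)$ changes $F_k$ negligibly, because $|\partial_\theta(v\cdot\theta-tp)|\ge t/2$ for $t\ge2r_0$. So we set $G_0=A+B$, where
\begin{align*}
A&=\frac1{(2\pi h)^{n+1}}\int e^{iv\cdot\theta/h}a\,d\theta,& a&\sim(1-\varphi)\sum_k\frac{k!\,h^{2k}u_k}{p^{k+1}},\\
B&=\frac{i/h}{(2\pi h)^{n+1}}\int_0^\infty\!\!\int e^{i(v\cdot\theta-tp)/h}\varphi\psi\,\tilde a\,d\theta\,dt,& \tilde a&\sim\sum_k(iht)^ku_k.
\end{align*}
The first sum is asymptotic both in $h$ and in symbolic order. The second is a Borel sum in $h$.

Given $l$ and $M$, both $F_K$ and $G_0-\sum_{k\le K}u_kF_k$ are $O(h^M)$ with $l$ derivatives once $K$ is large. Hence
\begin{equation}\label{G0}
P_LG_0-\delta,\ \ P_RG_0-\delta\ \in\ \cO(\{r<r_0\}).
\end{equation}
For $r>0$ the kernel $A$ is negligible. The phase of $B$ has the single nondegenerate critical point $t=r/2$, $\theta=v/r$, with critical value $r$. By stationary phase, $G_0$ is $h^{-n/2-1}e^{ir/h}$ times an amplitude smooth down to $h=0$.

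\subsection{Continuation along the Lagrangian}
Let $U_0\subset\tL$ consist of the segments of length less than $r_0$. We have just seen that $(xx')^{-\zeta}G_0$ defines a full symbol $\bu$ on $U_0$, in the sense of Appendix~\ref{app:lag}, with $Q_L\bu=Q_R\bu=0$.

\begin{proposition}\label{continue}
The symbol $\bu$ extends to a solution of $Q_L\bu=Q_R\bu=0$ on $\tL$. On $\Gamma$ it has the form
\begin{equation}\label{wkb}
(xx')^\zeta\bu=h^{-n/2-1}(\rho_L\rho_R)^{n/2}e^{ir/h}\sum_kh^kb_k,\qquad b_k\in C^\infty(\cN\setminus\diagz).
\end{equation}
\end{proposition}

\begin{proof}
The left Hamilton flow increases $t$ and fixes $t'$. Each of its trajectories in $U_1=\{t'>-\infty\}$ meets $U_0$ in a nonempty interval. By Lemma~\ref{transport}, $\bu$ extends to a solution of $Q_L\bu=0$ on $U_1$.

The symbol $Q_R\bu$ is annihilated by $Q_L$ and vanishes on $U_0$, so it vanishes on $U_1$. Applying the same lemma to the right flow extends $\bu$ to a solution of $Q_R\bu=0$ on $\tL$. The equation $Q_L\bu=0$ persists because $U_1$ is dense.

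It remains to show that the $b_k$ are smooth at $\FF$. Fix a point of $\FF\setminus\diagz$ and the hyperbolic segment from $\hat z'$ to $\hat z$. For the metric $g_{\epsilon,y_0}$, take Hadamard's solution near an interior subsegment of length less than $r_0$. Transport it by the left flow to $\hat z$, and then by the right flow to $\hat z'$. Each coefficient is found by solving linear ordinary differential equations for a finite time, with data smooth in $(\epsilon,y_0)$. It is therefore smooth in $(\epsilon,y_0,\hat z,\hat z')$.

For $\epsilon>0$, the pullback of $\epsilon^{2\zeta}\bu$ solves the same equations with the same initial data, so the two solutions agree. The rescaling principle gives \eqref{wkb}.
\end{proof}

Let $b\sim\sum h^kb_k$ be a Borel sum, and take $\chi_0\in C_c^\infty(\{r<r_0\})$ equal to $1$ near $\diagz$. On $\cN$ define
\[
G_1=\chi_0G_0+(1-\chi_0)\,h^{-n/2-1}(\rho_L\rho_R)^{n/2}e^{ir/h}\,b.
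\]
The two expressions being patched differ negligibly where $0<r<r_0$. Write
\[
P_LG_1-\delta=x(xx')^\zeta f_L,\qquad P_RG_1-\delta=x'(xx')^\zeta f_R.
\]
We claim that
\begin{equation}\label{errors}
f_L,\,f_R\in\rho^{-2\zeta-1}\cO(\cN),\qquad Q_Rf_L=Q_Lf_R.
\end{equation}
Where $r<r_0$, the first statement is \eqref{G0}. Where $\chi_0=0$, we have $(xx')^{-\zeta}G_1=h^{-n/2-1}\rho^{-2\zeta}e^{i\Psi/h}b$. By \eqref{Qmap}, each error is $h^{-n/2-1}\rho^{-2\zeta-1}e^{i\Psi/h}$ times a smooth amplitude. Its Taylor series in $h$ vanishes by Proposition~\ref{continue}, and $e^{i\Psi/h}$ is tempered. The second statement holds off the diagonal because $Q_L$ and $Q_R$ commute, and hence everywhere by continuity.

\subsection{Removing the error at the front face}
Use the coordinates $(Z,y')$, and put $\partial_Y^2=\sum_i\partial_{Y_i}^2$. By \eqref{Q}, modulo operators preserving each $\rho^a\cO$, we have $Q_L=-h^2L$ and $Q_R=-h^2L'$, where
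\[
L=x\partial_x^2+\kappa\partial_x+x\partial_Y^2,\qquad L'=x'\partial_{x'}^2+\kappa\partial_{x'}+x'\partial_Y^2.
\]
Homogeneous functions below are smooth on $\{x,x'\ge0\}\setminus\{Z=0\}$.

\begin{lemma}\label{pair}
Let $a=j-2\zeta$ with $j\ge0$ an integer. Suppose that $f,f'$ are homogeneous of degree $a-1$ and that $L'f=Lf'$. Then there is a unique homogeneous $w$ of degree $a$ with $Lw=f$ and $L'w=f'$. If $f,f'$ are negligible families, smooth in $y'$, then so is $w$.
\end{lemma}

\begin{proof}
Call a function even or odd in $x$ if its Taylor series at $x=0$ is so, and likewise for $x'$. On Taylor coefficients in $x$, the equation $Lw=f$ reads
\[
(k+1)(k+\kappa)\,w_{k+1}+\partial_Y^2w_{k-1}=f_k,\qquad w_{-1}=0.
\]
Thus $L$ reverses parity, and $w$ is even whenever $Lw$ is odd. The recursion can always be solved with $w_0=0$. A Borel sum with cutoffs in $x/|(x',Y)|$ then gives a homogeneous $w$ such that $f-Lw$ is flat at $x=0$.

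Subtracting $(Lw,L'w)$ from $(f,f')$, we may assume that $f$ is odd in $x$. Then $Lf'=L'f$ is odd in $x$, so $f'$ is even in $x$. Now apply the same procedure to $f'$ at $x'=0$. The new correction is even in $x$, so $f$ remains odd in $x$, while $f'$ becomes odd in $x'$. The compatibility condition then shows that $f/x$ and $f'/x'$ are even in both variables. They extend by reflection to smooth functions on $\RR^{n+2}\setminus0$.

The operators $D=x^{-1}L$ and $D'=x'^{-1}L'$ commute and preserve even functions. Also $D'(f/x)=D(f'/x')$. By Proposition~\ref{model}, there is an even homogeneous $w$ of degree $a$ with
\[
(D+D')w=f/x+f'/x'.
\]
Then $D+D'$ annihilates $Dw-f/x$, which has degree $a-2$. The injectivity in Proposition~\ref{model} gives $Dw=f/x$, and hence $D'w=f'/x'$. Each step preserves negligible families.

Finally, if $Lw=L'w=0$, then $w$ is even and $(D+D')w=0$, so $w=0$.
\end{proof}

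\begin{remark}
The fundamental solution of $D$ alone is a multiple of $|(x,Y)|^{-2\zeta}$, and $-2\zeta$ is exactly the degree of the first correction. The left equation by itself is therefore resonant at $x'=0$; compare the logarithmic terms in the general parametrix of \cite{Hintz}. For $D+D'$ the exceptional degrees have imaginary part $0$ or $4/h$, whereas $\operatorname{Im}a=2/h$.
\end{remark}

Suppose that $f_L,f_R\in\rho^{j-2\zeta-1}\cO(\cN)$ and $Q_Rf_L=Q_Lf_R$. Their leading terms at $\FF$, multiplied by $-h^{-2}$, satisfy the hypothesis of Lemma~\ref{pair}. By uniqueness, the solution does not depend on the frame used for $Y$. Cutting it off near $\FF$ gives $w^{(j)}\in\rho^{j-2\zeta}\cO(X^2_0)$. The errors $f_L-Q_Lw^{(j)}$ and $f_R-Q_Rw^{(j)}$ then satisfy the same conditions with $j+1$ in place of $j$.

Start from \eqref{errors}, and let $w\in\rho^{-2\zeta}\cO(X^2_0)$ be a Borel sum of the $w^{(j)}$. Then $G_2=G_1-(xx')^\zeta w$ satisfies
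\[
P_LG_2-\delta=x(xx')^\zeta f_2,\qquad f_2\in\cO(\cN)\ \text{ flat at }\FF.
\]
In particular $\chi f_2\in\cO(X^2)$.

\subsection{The remaining segments and the left boundary}
The symbol $(1-\chi)\bu$ has compact support in $\tL^*_+$. By (A1) in Appendix~\ref{app:lag}, it is the full symbol of some $W\in I^{1/2}(X^2,\tL_+^*)$. Put $G_3=\chi G_2+(xx')^\zeta W$. Then $P_LG_3-\delta=x(xx')^\zeta f_3$, where
\[
f_3=\chi f_2+[Q_L,\chi](xx')^{-\zeta}G_2+Q_LW.
\]
The commutator is supported in a compact subset of $\cN'$. The last two terms thus form a Lagrangian distribution on $X^2$, with full symbol
\[
[Q_L,\chi]\bu+Q_L(1-\chi)\bu=0.
\]
Hence $f_3\in\cO(X^2)$.

By \eqref{Q}, for $k\ge1$,
\[
Q_L\big(x^k\phi(y,z')\big)=-h^2k(k-2i/h)\,x^{k-1}\phi+O(x^k).
\]
Recursion and Borel's lemma give $w'\in\cO(X^2)$ such that $f_3-Q_Lw'$ is flat at $x=0$. With $G=G_3-(xx')^\zeta w'$, we obtain
\[
PG=\Id+E,\qquad E\in\mathcal R:=\{x'^{\,\zeta}f : f\in\cO(X^2)\text{ flat at }x=0\}.
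\]

\subsection{From parametrix to inverse}
On the Banach space $\mathcal B=x^{n+1}C(X)$, the operator $E$ and its $h$-derivatives have norm $O(h^\infty)$. After decreasing $h_0$, we therefore have
\[
(\Id+E)^{-1}=\Id+S,\qquad S=-E+E(\Id+E)^{-1}E.
\]
The map $z\mapsto E(z,\cdot)\in\mathcal B^*$ is negligible and flat at $\partial X$. The map $z'\mapsto x'^{-\zeta}E(\cdot,z')\in\mathcal B$ is negligible. Pairing them through $(\Id+E)^{-1}$ shows that $S\in\mathcal R$.

\begin{lemma}\label{GS}
The operator $G$ maps smooth functions flat at $\partial X$ into $x^\zeta C^\infty(X)$, and $GS\in(xx')^\zeta\cO(X^2)$.
\end{lemma}

\begin{proof}
On balls of radius $r_0$, the function $x$ varies by a bounded factor, and $\chi\chi_0A$ is a semiclassical pseudodifferential operator with uniform symbol bounds. So this term preserves flat functions, with tempered bounds.

The rest of the kernel of $G$ has the form $(xx')^\zeta(\rho^{-2\zeta}K_1+K_2)$, with $K_1$ tempered on $X^2_0$ and $K_2$ tempered on $X^2$. By \eqref{loss}, each derivative on $X^2$ costs at most a factor $\rho^{-1}\le C/x'$ and a power of $1/h$. A function flat at $x'=0$ absorbs all powers of $1/x'$, including those in the measure. After removing the factor $x^\zeta$, we may therefore differentiate under the integral sign, again with tempered bounds.

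Applying this to $x'^{-\zeta}S(\cdot,z')$ and its derivatives in $(z',h)$ proves the second assertion.
\end{proof}

Thus $R_h=G+GS$ maps $C_c^\infty(X^\circ)$ into $x^\zeta C^\infty(X)$, and $PR_h=\Id$.

\subsection{Summary}
We can now state the theorem in full. The spaces are those of \cite{CH}, and are described in Appendix~\ref{app:lag}.

\begin{theorem}\label{main}
Let $(X,g)$ be a non-trapping asymptotically hyperbolic manifold. For $h_0$ small and $0<h\le h_0$, the operator $h^2\Delta-h^2n^2/4-1$ is inverted by $h^{-2}R(n/2-i/h)$. The kernel of this inverse is a sum of four terms, lying respectively in
\begin{enumerate}
\item[(i)] ${}^0\Psi_h^{-2,0}(X)$;
\item[(ii)] $(\rho_L\rho_R)^{n/2}I^{1/2}(N^*\diagz,\Lambda_+^{nd})$;
\item[(iii)] $(xx')^{n/2-i/h}I^{1/2}(X^2,\tL_+^*)$;
\item[(iv)] $(xx')^{n/2-i/h}h^\infty C^\infty(X^2\times[0,h_0])$.
\end{enumerate}
\end{theorem}

\begin{proof}
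We have
\[
R_h=\chi G_1-\chi(xx')^\zeta w+(xx')^\zeta W-(xx')^\zeta w'+GS.
\]
The part $\chi\chi_0A$ of $\chi G_1$ lies in (i), and the rest lies in (ii). The second term belongs to $(\rho_L\rho_R)^\zeta\cO(X^2_0)$. Its product with $\chi_0$ lies in (i). Its product with $1-\chi_0$ can be absorbed in the amplitude $b$, since $e^{-i\Psi/h}$ is tempered. The third term lies in (iii), and the last two lie in (iv).

It remains to identify $R_h$. For $\phi_1,\phi_2\in C^\infty(X)$, apply Green's formula on $\{x\ge\epsilon\}$ to $x^\zeta\phi_1$ and $x^\zeta\phi_2$, without complex conjugation. Up to sign, the boundary term is
\[
\epsilon^{2\zeta-n+1}\int_{x=\epsilon}(\phi_1\partial_x\phi_2-\phi_2\partial_x\phi_1)\,dg_0=O(\epsilon).
\]
Suppose that $u\in x^\zeta C^\infty(X)$ and $Pu=0$. For every $f\in C_c^\infty(X^\circ)$ we get
\[
\int uf\,dg=\int u\,PR_hf\,dg=\int(Pu)\,R_hf\,dg=0,
\]
so $u=0$. By \eqref{MMfact}, the leading coefficient of a pole of $R(s)f$ at $s=\zeta$ would be such a function, so there is no pole. The difference $h^{-2}R(\zeta)f-R_hf$ is also such a function, and it vanishes.
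\end{proof}

\appendix

\section{Semiclassical kernels}\label{app:lag}

\subsection{Kernels near the diagonal and the front face}
All our amplitudes are smooth up to the boundary and down to $h=0$. The spaces in \cite{CH} require only uniform bounds in $h$, so they contain the kernels described here.

The space ${}^0\Psi_h^{-2,0}(X)$ contains the kernels $h^{-n-1}\int e^{iv\cdot\theta/h}a\,d\theta$, where $a$ is a symbol of order $-2$ supported over a compact subset of $\{r<r_0\}\subset X_0^2$. These include the negligible kernels with such support. The defining functions $(x-x')/x$ and $(y-y')/x$ of $\diagz$ used in \cite{CH} differ from $v$ by a smooth invertible matrix, and give the same class.

The space $I^{1/2}(N^*\diagz,\Lambda_+^{nd})$ contains the sums
\[
h^{-n-2}\int_0^\infty\!\!\int e^{i(v\cdot\theta-t(|\theta|^2-1))/h}a\,d\theta\,dt+h^{-n/2-1}e^{ir/h}b,
\]
where $a$ has compact support in $\{r<r_0,\ \theta\ne0\}$ and $b$ has compact support in $\cN\setminus\diagz$. The first term is an intersecting Lagrangian distribution of Melrose--Uhlmann type. Indeed, one may locally take $|\theta|^2-1$ as the first frequency coordinate. The Fourier integral operator making this change reduces the phase to the model $v\cdot\theta-t\theta_1$, with $z'$ as a parameter. The second term is $(\rho_L\rho_R)^{-i/h}$ times a Lagrangian distribution with the smooth phase $\Psi$.

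\subsection{Lagrangian distributions and full symbols}
Near any point of $\tL$, coordinates on $X^2$ can be split as $(\tau,\sigma)$, with $\sigma\in\RR^l$, so that $\tau$ and the variable $\theta$ dual to $\sigma$ are coordinates on $\tL$. By Proposition~\ref{lag}, we may include in $\tau$ whichever of $x,x'$ vanish at the point. Then $\tL$ is parametrized by a phase $\phi=\sigma\cdot\theta-H(\tau,\theta)$. We fix the additive constant so that the critical value is the length of the segment plus $\log xx'$.

For $U\subset\tL$ open, $I^{1/2}(X^2,U)$ contains the finite sums of integrals
\[
h^{-n/2-1-l/2}\int e^{i\phi/h}a(\tau,\sigma,\theta,h)\,d\theta
\]
over patches of $U$, with compactly supported amplitudes. We use two standard consequences of stationary phase \cite{Duistermaat,GS,MF}. They hold up to the boundary because $x$ and $x'$ enter the integrals there only as parameters.

\begin{enumerate}
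\item[(A1)] In each patch, such a distribution has a unique reduced amplitude $\sum h^ka_k(\tau,\theta)$, a formal series independent of $\sigma$. On overlaps, these series are related by formal series of differential operators. A compatible collection of series on an open subset of $\tL$ is called a \emph{full symbol}. Every compactly supported full symbol is that of a distribution, and a distribution with zero full symbol is negligible.
\item[(A2)] Semiclassical differential operators act locally on full symbols. Suppose that the principal symbol $q$ of the operator is real and vanishes on $\tL$. Then the result has no term of order $h^0$, and its coefficient of $h^{k+1}$ is $-i(H_q+c)a_k$ plus a linear differential expression in $a_0,\dots,a_{k-1}$. Here $c$ is a smooth function on the patch.
\end{enumerate}
These formulae depend smoothly on any additional parameters.

\begin{lemma}\label{transport}
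Let $T$ be $Q_L$ or $Q_R$, and let $U\subset U'$ be open in $\tL$. Suppose that every Hamilton trajectory of $T$ in $U'$ meets $U$ in a nonempty interval. Then each full symbol on $U$ annihilated by $T$ extends uniquely to one on $U'$ annihilated by $T$.
\end{lemma}

\begin{proof}
By (A2), the equation is a triangular system of linear ordinary differential equations along the trajectories. Join a point of $U'$ to $U$ by a compact arc of its trajectory, and solve the system through finitely many patches. The result is independent of the starting point because the trajectory meets $U$ in an interval. At each boundary face the Hamilton field is either tangent or transversal, so the solution is smooth up to the boundary.
\end{proof}

\section{The model operator}\label{app:model}

After rescaling $Y$ by $\sqrt2$, the operator $D+D'$ of Lemma~\ref{pair} becomes
\[
\cL=\partial_x^2+\frac\kappa x\partial_x+\partial_{x'}^2+\frac\kappa{x'}\partial_{x'}+\partial_Y^2.
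\]
It behaves like a Laplacian in dimension $N=n+2+2\kappa=n+4-4i/h$. In this appendix all functions of $Z\in\RR^{n+2}$ are even in $x$ and in $x'$. We write $\cE=Z\cdot\partial_Z$, so that $\cL\cE=(\cE+2)\cL$.

\subsection{The Newtonian potential}

\begin{lemma}\label{newton}
There is an operator $\cG:C_c^\infty\to C^\infty$ such that
\[
\cG\cL=\cL\cG=\Id,\qquad \cE\cG=\cG(\cE+2),
\]
and $\cG f=c_f|Z|^{2-N}+O(|Z|^{-n-3})$ at infinity, for a constant $c_f$. If $f$ is supported in $|Z|\le2$, then
\begin{equation}\label{Gbound}
|\partial_h^k\partial_Z^\alpha\,\cG f|\le Ch^{-M}\|f\|_{C^M}\langle Z\rangle^{-n-1-|\alpha|},
\end{equation}
with $C$ and $M$ depending on $k$ and $\alpha$.
\end{lemma}

\begin{proof}
For $\Xi=(\Xi_1,\dots,\Xi_4,Y)\in\RR^{n+4}$ put
\[
f^\sharp(\Xi)=f\big(|(\Xi_1,\Xi_2)|,|(\Xi_3,\Xi_4)|,Y\big),\qquad \mu=|\Xi_2\Xi_4|^{\kappa-1}.
\]
An even smooth function is a smooth function of the square \cite{Whitney}, so $f\mapsto f^\sharp$ is continuous on $C^\infty$. Note that $|\mu|=1$. Direct differentiation gives
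\[
(\cL f)^\sharp=\mu^{-1}\operatorname{div}(\mu\nabla f^\sharp).
\]
The operator on the right annihilates $|\Xi|^{2-N}$ and commutes with translations in $\Xi_1$, $\Xi_3$ and $Y$. The flux of $\mu\nabla|\Xi|^{2-N}$ through any sphere about the origin is
\[
\omega=(2-N)\int_{S^{n+3}}\mu=(2-N)\,\frac{2\pi^{(n+2)/2}\,\Gamma(\kappa/2)^2}{\Gamma(N/2)}.
\]
By Stirling's formula, $|\Gamma(\kappa/2)|^2$ and $|\Gamma(N/2)|$ are each comparable to $e^{-\pi/h}$ times a power of $h$. The same holds for $1/h$ in a strip about the real axis, so $1/\omega$ is tempered by Cauchy's estimates. Define
\begin{equation}\label{Gdef}
\cG f(Z)=\frac1\omega\int_{\RR^{n+4}}|\Xi|^{2-N}\mu(\Xi)\,f^\sharp\big(\Xi+(x,0,x',0,Y)\big)\,d\Xi.
\end{equation}
The kernel $|\Xi|^{2-N}\mu$ is homogeneous of degree $-n-2$ and has modulus $|\Xi|^{-n-2}$. This gives the smoothness of $\cG f$, the commutation with $\cE$, and \eqref{Gbound} for $|Z|\le4$. Green's formula gives $\cG\cL=\Id$; the hyperplanes $\Xi_2=0$ and $\Xi_4=0$ contribute nothing, by evenness.

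Now use polar coordinates in the two planes of the argument of $f^\sharp$. Then \eqref{Gdef} becomes an integral of $f(\tilde Z)$ over $\{\tilde x,\tilde x'>0\}$, against the measure $(\tilde x\tilde x')^\kappa d\tilde Z$, with kernel
\[
\frac1\omega\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{|\sin\vartheta\sin\vartheta'|^{\kappa-1}\,d\vartheta\,d\vartheta'}{\big(|Z|^2+|\tilde Z|^2-2x\tilde x\cos\vartheta-2x'\tilde x'\cos\vartheta'-2Y\cdot\tilde Y\big)^{N/2-1}}.
\]
This kernel is even and symmetric, and $\cL$ is its own transpose for this measure. Transposing $\cG\cL=\Id$ gives $\cL\cG=\Id$.

For $|Z|\ge4$ and $|\tilde Z|\le2$, the bracket is comparable to $|Z|^2$ and equals $|Z|^2+O(|Z|)$. This gives the expansion at infinity and the rest of \eqref{Gbound}. The spare power of $\langle Z\rangle$ absorbs the logarithms produced by $\partial_h$.
\end{proof}

\subsection{Homogeneous solutions}
Let $\cH_a$ be the space of even smooth functions on $\RR^{n+2}\setminus0$ that are homogeneous of degree $a$.

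\begin{proposition}\label{model}
Let $a=j-2\zeta=j-n+2i/h$ with $j$ an integer. The map $\cL:\cH_a\to\cH_{a-2}$ is injective for $j\ge-2$. It is bijective for $j\ge0$, and its inverse then preserves negligible families with smooth parameters.
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and radial, equal to $0$ for $|Z|\le1$ and to $1$ for $|Z|\ge2$.

Suppose that $w\in\cH_a$ and $\cL w=0$. Both $f=\cL(\psi w)$ and $(\cE-a)(\psi w)$ have compact support. By Lemma~\ref{newton},
\[
(\cE-a)(\psi w)=\cG(\cE+2-a)f=(\cE-a)\cG f.
\]
So $\psi w-\cG f$ is smooth at the origin and homogeneous of non-real degree, and it must vanish. Hence
\[
w=c_f|Z|^{2-N}+O(|Z|^{-n-3})\quad\text{at infinity}.
\]
Since $\operatorname{Re}a\ge-n-2=\operatorname{Re}(2-N)$ and $a\ne2-N$, this forces $w=0$.

Now let $j\ge0$ and $f\in\cH_{a-2}$. Put $f_1=(\cE\psi)f\in C_c^\infty$ and $\Pi(s)=s(s-1)\cdots(s-j)$, and define
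\[
w(Z)=\frac1{\Pi(a)}\int_0^\infty t^{-a}\,\big(\Pi(\cE)\cG f_1\big)(tZ)\,\frac{dt}t.
\]
The function $\Pi(\cE)\cG f_1$ vanishes to order $j+1$ at the origin and obeys bounds of the form \eqref{Gbound}. So the integral converges with all derivatives for $Z\neq0$, and $w\in\cH_a$. The same bounds show that $w$ is negligible when $f$ is. Finally, integration by parts in $t$ gives
\[
\cL w=\frac1{\Pi(a)}\int_0^\infty t^{2-a}\big(\Pi(\cE+2)f_1\big)(tZ)\,\frac{dt}t
=f(Z)\int_0^\infty(\cE\psi)(tZ)\,\frac{dt}t=f.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CH} X. Chen and A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I: Resolvent construction at high energy}, arXiv:1410.6881.

\bibitem{Duistermaat} J. J. Duistermaat, \emph{Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. \textbf{27} (1974), 207--281.

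\bibitem{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov and G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds}, Ann. Inst. Fourier \textbf{69} (2019), 2857--2919.

\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Semi-Classical Analysis}, International Press, 2013.

\bibitem{Hintz} P. Hintz, \emph{Elliptic parametrices in the 0-calculus of Mazzeo and Melrose}, arXiv:2112.08130.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KK} I. A. Kipriyanov and V. I. Kononenko, \emph{Fundamental solutions of partial differential equations with the Bessel differential operator}, Dokl. Akad. Nauk SSSR \textbf{170} (1966), 261--264.

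\bibitem{MF} V. P. Maslov and M. V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.

\bibitem{MM} R. Mazzeo and R. B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem{MSV} R. B. Melrose, A. S\'a Barreto and A. Vasy, \emph{Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces}, Comm. Partial Differential Equations \textbf{39} (2014), 452--511.

\bibitem{MU} R. B. Melrose and G. A. Uhlmann, \emph{Lagrangian intersection and the Cauchy problem}, Comm. Pure Appl. Math. \textbf{32} (1979), 483--519.

\bibitem{Moretti} V. Moretti, \emph{Proof of the symmetry of the off-diagonal heat-kernel and Hadamard's expansion coefficients in general $C^\infty$ Riemannian manifolds}, arXiv:gr-qc/9902034.

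\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{High energy resolvent estimates on conformally compact manifolds with variable curvature at infinity}, arXiv:1511.05891.

\bibitem{Vasy} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic spaces and high-energy resolvent estimates}, in Inside Out II, MSRI Publications \textbf{60}, 2012.

\bibitem{Wang} Y. Wang, \emph{Resolvent and radiation fields on non-trapping asymptotically hyperbolic manifolds}, arXiv:1410.6936.

\bibitem{Weinstein} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\bibitem{Whitney} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
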